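\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Two critical powers for a weighted elliptic equation]{Finite Morse index solutions of a weighted elliptic equation: a short route to the two critical powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B53; Secondary 35B40, 35J61}
\keywords{Stability, finite Morse index, Joseph--Lundgren exponent, removable singularity, fast decay}

\begin{abstract}
Du and Guo showed that two critical powers $\tilde p_c<p_c$ govern the stable and finite Morse index solutions of
\[
-\operatorname{div}(|x|^\theta\nabla v)=|x|^l|v|^{p-1}v,\qquad N+\theta>2,\quad l-\theta>-2 .
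\]
We give short, self-contained proofs of their sharp Liouville theorem and of their theorems on removable singularities and fast decay. Both powers come from one triangle inequality, and the stable entire solutions come from the convexity of two functions of $\log|x|$. No Harnack inequality, monotonicity formula or classification of asymptotic profiles is used. The argument covers the whole interval $\tilde p_c<p<p_c$ at once.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the equation
\begin{equation}\label{eq}
-\operatorname{div}(|x|^\theta\nabla v)=|x|^l|v|^{p-1}v\quad\text{in }\Omega\subset\R^N\ (N\ge2),
\end{equation}
where $p>1$ and
\begin{equation}\label{standing}
N':=N+\theta>2,\qquad \tau:=l-\theta>-2 .
\end{equation}
The substitution $u=|x|^{\theta/2}v$ turns \eqref{eq}, away from the origin, into an equation with a Hardy potential:
\begin{equation}\label{hardy}
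-\Delta u=|x|^{\tau-\theta(p-1)/2}|u|^{p-1}u+\frac{\ell}{|x|^2}u,\qquad
\ell=-\frac\theta2\Big(\frac\theta2+N-2\Big).
\end{equation}

The range of $p$ for which \eqref{eq} has nontrivial stable solutions in $\R^N$ was determined by Farina \cite{Fa} for $\theta=l=0$, by Dancer, Du and Guo \cite{DDG} for $\theta=0$ (see also \cite{WY}), and by Du and Guo \cite{DG} in general. The paper \cite{DG} also describes positive solutions of finite Morse index near $0$ and near $\infty$, where a second critical power appears. Related results for \eqref{hardy} are in \cite{JeL,MV}. Our purpose is to prove the main results of \cite{DG} by simpler means.

We work in the setting of \cite{DG}. Put $d\mu=|x|^\theta dx$ and $Lv=|x|^{-\theta}\operatorname{div}(|x|^\theta\nabla v)$, and let $\|\cdot\|$ be the norm of $L^2(d\mu)$. The space $H^{1,\theta}$ consists of the functions $\psi$ with $\|\psi\|+\|\nabla\psi\|<\infty$. A \emph{test function} is a bounded element of $H^{1,\theta}$ with compact support in $\Omega$. A \emph{solution} is a function $v\in H^{1,\theta}_{loc}(\Omega)\cap L^\infty_{loc}(\Omega)$ such that
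\begin{equation}\label{weak}
\int\nabla v\cdot\nabla\phi\,d\mu=\int|x|^\tau|v|^{p-1}v\phi\,d\mu
\end{equation}
for all test functions $\phi$. Solutions are $C^2$ away from $0$. A solution is \emph{stable} if
\[
Q_v(\psi):=\|\nabla\psi\|^2-p\int|x|^\tau|v|^{p-1}\psi^2\,d\mu\ge0
\]
for all test functions $\psi$. Its \emph{Morse index} is the supremum of the dimensions of the spaces of test functions on which $Q_v$ is negative definite. A solution of finite Morse index in a punctured domain, or in an exterior domain, is stable near $0$, or near $\infty$, respectively. Otherwise there would be infinitely many test functions with disjoint supports and $Q_v<0$.

Three numbers are used throughout:
\[
h=\frac{N'-2}{2},\qquad m=\frac{2+\tau}{p-1},\qquad \beta=\sqrt{1-\frac1p}.
\]
The rescaling $v_R(x)=R^mv(Rx)$ preserves both \eqref{eq} and stability. Since $L|x|^a=a(a+2h)|x|^{a-2}$, the function
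\[
V_\infty=C_0|x|^{-m},\qquad C_0^{p-1}=m(2h-m),
\]
is a positive solution in $\R^N\setminus\{0\}$ whenever $m<2h$, that is, $p>\frac{N'+\tau}{N'-2}$.

The critical powers of \cite{DG} are the roots $p>1$ of $pm(2h-m)=h^2$. Because
\begin{equation}\label{factor}
pm(2h-m)-h^2=p\big(\beta^2h^2-(m-h)^2\big),
\end{equation}
they are given by $m=(1\pm\beta)h$, or equivalently by $(2+\tau)/h=\beta^2/(1\mp\beta)$. As $p$ runs through $(1,\infty)$, the quantity $\beta^2/(1-\beta)$ increases from $0$ to $\infty$, and $\beta^2/(1+\beta)$ increases from $0$ to $\frac12$. So the upper sign gives one root $\tilde p_c=\tilde p_c(N',\tau)$. The lower sign gives one larger root $p_c=p_c(N',\tau)$ if $N'>10+4\tau$. Otherwise it gives none, and one sets $p_c=\infty$. In all cases
\begin{equation}\label{crit}
p>\tilde p_c\iff \frac mh<1+\beta,\qquad\qquad p<p_c\iff\frac mh>1-\beta .
\end{equation}

We rely on two basic facts. The first is a form of Farina's integral estimate \cite[Proposition 4]{Fa} whose hypothesis matches \eqref{crit}.

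\begin{prop}\label{est}
Let $v$ be a stable solution of \eqref{eq} in $\Omega$, and let $|1-\frac1s|<\beta$. If $s<1$, assume also that $v>0$ and $0\notin\Omega$. Put $q=2s+p-1$ and $k=q/(p-1)$. Then, with $C=C(p,s)$,
\begin{align}
\|\nabla(|v|^s\varphi)\|&\le C\,\big\||v|^s\nabla\varphi\big\|,\label{lin}\\
\int|x|^\tau|v|^q\eta^{2k}\,d\mu&\le C\int|x|^{\tau(1-k)}|\nabla\eta|^{2k}\,d\mu\label{nonlin}
\end{align}
for all nonnegative Lipschitz functions $\varphi,\eta$ with compact support in $\Omega$.
\end{prop}

The second records two known consequences of the Emden--Fowler substitution.

\begin{prop}\label{cyl}
Let $v$ be a solution of \eqref{eq}.
\begin{itemize}
\item[(i)] If $p|x|^{2+\tau}|v|^{p-1}\le h^2$ in $\Omega$, then $v$ is stable.
\item[(ii)] If $v$ is stable in $\{|x|>R\}$, then $\hat v(x)=|x|^{-2h}v(x/|x|^2)$ is a stable solution in $B_{1/R}\setminus\{0\}$ of the equation \eqref{eq} in which $\theta$ and $p$ are unchanged and $l$ is adjusted so that $m$ becomes $2h-m$.
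\end{itemize}
\end{prop}

We now state the theorems. The first is \cite[Theorem 1.9]{DG}.

\begin{thm}\label{entire}
If $1<p<p_c$, the only stable solution of \eqref{eq} in $\R^N$, with no sign assumed, is $v\equiv0$. If $p\ge p_c$, then for each $\kappa>0$ there is a stable positive radial solution in $\R^N$ with $v(0)=\kappa$.
\end{thm}

In the next two theorems $\Omega_0$ is a bounded domain containing $0$.

\begin{thm}\label{zero}
Let $\tilde p_c<p<p_c$. Every positive solution $v$ of finite Morse index in $\Omega_0\setminus\{0\}$ has a removable singularity: it has a limit $\gamma\in(0,\infty)$ at $0$, and with $v(0)=\gamma$ it is a solution in $\Omega_0$.

If instead $\frac{N'+\tau}{N'-2}<p\le\tilde p_c$ or $p\ge p_c$, the singular solution $V_\infty$ is stable in $\R^N\setminus\{0\}$.
\end{thm}

\begin{thm}\label{infty}
Let $\tilde p_c<p<p_c$. Every positive solution $v$ of finite Morse index in $\R^N\setminus\Omega_0$ has fast decay: $|x|^{N'-2}v(x)$ has a limit $\gamma\in(0,\infty)$ as $|x|\to\infty$.

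If instead $\frac{N'+\tau}{N'-2}<p\le\tilde p_c$ or $p\ge p_c$, then $V_\infty$ is a stable solution with the slower decay $|x|^{-m}$.
\end{thm}

These contain \cite[Theorems 1.12 and 1.14]{DG}, where removability and fast decay are proved under the further conditions $p<p_c(N,0)$ and $p\ne\frac{N'+2+2\tau}{N'-2}$. The range of $p$ was taken up again in \cite{DGW}, by means of a monotonicity formula and $\epsilon$-regularity, and in \cite{DG2}. Our contribution is the proof, and we claim no priority for the larger range.

\begin{rem}
The arguments compare with earlier ones as follows.
\begin{itemize}
\item[(i)] For the nonexistence part of Theorem \ref{entire}, the test functions and the H\"older step are Farina's, and only the computation is shortened. Picone's identity and the triangle inequality replace the integrations by parts and the separate identification of the threshold with $p_c$. The interval $|1-\frac1s|<\beta$ is also familiar from the $L^{2s}$ theory of form-bounded potentials \cite{LS}.

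\item[(ii)] For the existence part, \cite{DG} quotes the global theory of the radial equation and a sharp Caffarelli--Kohn--Nirenberg inequality. Comparison with $V_\infty$ is classical \cite{JoL,Wa}. Here it reduces to one convexity argument, which gives global existence, positivity and the bound $v<V_\infty$ together.

\item[(iii)] For Theorems \ref{zero} and \ref{infty}, \cite{DG} uses a Harnack inequality with an unbounded potential and the asymptotic classification of Bidaut-V\'eron and V\'eron \cite{VV}, and treats the two sides of $p=\frac{N'+2+2\tau}{N'-2}$ separately. We need none of this. The scale-invariant exponent $s=h/m$ is used in \cite{Fa,DDG,DG} when it is at least $1$, and allowing $s<1$ removes the case distinction. Pointwise bounds come from an $\epsilon$-regularity lemma. Lemmas of this kind are known \cite{Pa,DDF,KW}; ours is proved by Gronwall's inequality for ball averages. We finish with one barrier and the standard fact that, for a convex nonlinearity, stable solutions lie below supersolutions \cite{Du}. For the unweighted quasilinear problem at infinity, Le \cite{Le} also avoids monotonicity formulas, using Serrin's local estimate and an iterated comparison with similar barriers.
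\end{itemize}
Beyond calculus, we use only Sobolev's inequality, the maximum principle, and interior estimates for linear equations with smooth coefficients \cite{GT}.
\end{rem}

Section 2 proves the two propositions, and Section 3 proves Theorem \ref{entire}. Section 4 contains the pointwise bounds, from which Theorems \ref{zero} and \ref{infty} are deduced in Section 5.

\section{Proofs of the basic results}

\subsection{Proof of Proposition \ref{est}}
Both $\psi=|v|^s\varphi$ and $\phi=|v|^{2s-2}v\varphi^2$ are test functions. Where $v\neq0$ we have $\phi=\psi^2/v$ and $\nabla\psi=s\psi\nabla v/v+|v|^s\nabla\varphi$. Picone's identity therefore reads
\[
\nabla v\cdot\nabla\phi=|\nabla\psi|^2-\Big|\nabla\psi-\psi\frac{\nabla v}{v}\Big|^2=|\nabla\psi|^2-|Z|^2,
\qquad Z:=\Big(1-\frac1s\Big)\nabla\psi+\frac1s|v|^s\nabla\varphi .
\]
Almost everywhere on $\{v=0\}$, the vectors $\nabla v$, $\nabla\psi$ and $Z$ vanish. So \eqref{weak} and stability give
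\begin{equation}\label{picone}
\|\nabla\psi\|^2-\|Z\|^2=\int|x|^\tau|v|^{p-1}\psi^2\,d\mu\le\frac1p\|\nabla\psi\|^2 .
\end{equation}
Hence
\[
\beta\|\nabla\psi\|\le\|Z\|\le\Big|1-\frac1s\Big|\,\|\nabla\psi\|+\frac1s\big\||v|^s\nabla\varphi\big\|,
\]
which proves \eqref{lin}.

Now take $\varphi=\eta^k$. The integral in \eqref{picone} becomes the left side $I$ of \eqref{nonlin}, which is thus finite. Since $q(1-\frac1k)=2s$, \eqref{lin} and H\"older's inequality yield
\[
I\le C\int|v|^{2s}\eta^{2k-2}|\nabla\eta|^2\,d\mu
\le C\,I^{1-1/k}\Big(\int|x|^{\tau(1-k)}|\nabla\eta|^{2k}\,d\mu\Big)^{1/k}.
\]
This is \eqref{nonlin}. \qed

\subsection{Cut-off functions}
Let $\zeta_R(x)=\min\{1,(2-|x|/R)^+\}$. By scaling, and because $(2+\tau)(k-1)=2sm$,
\begin{equation}\label{cut}
\|\nabla\zeta_R\|^2=CR^{2h},\qquad
\int|x|^{\tau(1-k)}|\nabla\zeta_R|^{2k}\,d\mu=CR^{2(h-sm)} .
\end{equation}

\begin{lem}\label{origin}
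In the definitions of solution and of stability, test functions vanishing near $0$ suffice. In particular, a solution in $\Omega\setminus\{0\}$ for which $|v|+|x||\nabla v|$ is bounded near $0$ is a solution in $\Omega$.
\end{lem}

\begin{proof}
Let $\psi$ be a test function. As $R\to0$, the functions $(1-\zeta_R)\psi$ tend to $\psi$ boundedly almost everywhere, and by \eqref{cut} their gradients tend to $\nabla\psi$ in $L^2(d\mu)$. Since $|x|^\tau\in L^1_{loc}(d\mu)$, we can pass to the limit in \eqref{weak} and in $Q_v$. In the second assertion, $v\in H^{1,\theta}_{loc}(\Omega)$ because $|x|^{-1}$ lies in $L^1_{loc}(dx)\cap L^2_{loc}(d\mu)$.
\end{proof}

\subsection{Proof of Proposition \ref{cyl}}
Write $x=e^t\omega$ with $\omega\in S^{N-1}$, and put $w=e^{ht}v$. Since $|x|^2L=\partial_t^2+2h\partial_t+\Delta_\omega$, equation \eqref{eq} becomes
\begin{equation}\label{ef}
w_{tt}+\Delta_\omega w=(h^2-P)w,\qquad P:=e^{(p-1)(m-h)t}|w|^{p-1}=|x|^{2+\tau}|v|^{p-1}.
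\end{equation}
Let $\psi=e^{-ht}\chi$ be a test function vanishing near $0$. The term $2h\chi\chi_t$ integrates to zero, so
\begin{equation}\label{efQ}
Q_v(\psi)=\int\big(\chi_t^2+|\nabla_\omega\chi|^2+(h^2-pP)\chi^2\big)\,dt\,d\omega .
\end{equation}
Together with Lemma \ref{origin}, this proves (i). Passing from $v$ to $\hat v$ replaces $w(t,\omega)$ by $w(-t,\omega)$. In \eqref{ef} and \eqref{efQ} this only changes the sign of $m-h$, which proves (ii). \qed

\section{Proof of Theorem \ref{entire}}

{\it Step 1. Nonexistence.} Let $p<p_c$ and let $v$ be stable in $\R^N$. By \eqref{crit} there is $s\ge1$ with $1-\beta<1/s<m/h$. Then \eqref{nonlin} and \eqref{cut} give
\[
\int_{B_R}|x|^\tau|v|^q\,d\mu\le CR^{2(h-sm)}\to0\quad\text{as }R\to\infty .
\]
Thus $v\equiv0$.

\smallskip
{\it Step 2. Existence.} Let $p\ge p_c$. By \eqref{crit} and \eqref{factor}, $m<h$ and $pC_0^{p-1}\le h^2$. Fix $\kappa>0$. For small $r_0$, the map
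\[
v\mapsto\kappa-\int_0^r\rho^{1-N'}\int_0^\rho\xi^{N'-1+\tau}v(\xi)^p\,d\xi\,d\rho
\]
sends $C([0,r_0];[\kappa/2,\kappa])$ into itself with Lipschitz constant $O(r_0^{2+\tau})$. Its fixed point is a radial solution for $0<r<r_0$, with $v(0)=\kappa$ and $rv'$ bounded.

The functions $w=e^{ht}v$ and $W=e^{ht}V_\infty=C_0e^{(h-m)t}$ depend on $t$ alone and solve \eqref{ef}. They tend to $0$ as $t\to-\infty$, and $0<w<W$ for very negative $t$. Let $(-\infty,T)$ be the largest interval to which $w$ continues as a solution with $0<w<W$. On this interval $W^p-w^p\le pW^{p-1}(W-w)$, so
\[
w''\ge(h^2-C_0^{p-1})\,w\ge0,\qquad (W-w)''\ge(h^2-pC_0^{p-1})(W-w)\ge0 .
\]
Thus $w$ and $W-w$ are positive convex functions that vanish at $-\infty$, and so both increase. If $T$ were finite, both would have positive limits at $T$ and $w''$ would be bounded, so the interval could be extended. Hence $T=\infty$, and $0<v<V_\infty$ for all $r>0$.

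By Lemma \ref{origin}, $v$ is a solution in $\R^N$. It is stable by Proposition \ref{cyl}(i), since $p|x|^{2+\tau}v^{p-1}\le pC_0^{p-1}\le h^2$. \qed

\section{Asymptotic bounds}

\begin{lem}\label{eps}
There are $\epsilon_0,C>0$, depending only on $N,\theta,l,p$, with the following property. If $v$ is a positive stable solution in $\{\frac12<|x|<4\}$ and $E:=\int_{1<|x|<3}v\,dx\le\epsilon_0$, then $v(y)\le CE$ for $|y|=2$.
\end{lem}

\begin{proof}
Fix $y$ with $|y|=2$. For $0<r\le1$, let $(f)_r$ be the Lebesgue mean of $f$ over $B_r(y)$. On these balls every fixed power of $|x|$ is comparable to $1$.

\smallskip
{\it Step 1.} We show that
\begin{equation}\label{rh}
(v^p)_{r/2}\le C\,(v)_r^{\,p}\qquad(0<r\le1).
\end{equation}
For $\xi\in B_1$ put
\[
g(\xi)=v(y+r\xi),\quad \varphi(\xi)=(1-|\xi|)^j,\quad \psi=g^p\varphi,\qquad j=2Np,\quad a=\frac{2N}{N-1}.
\]
The value $s=p$ is allowed in Proposition \ref{est}, because $1-\frac1p=\beta^2<\beta$. So \eqref{lin} gives $\|\nabla\psi\|_2\le C\|g^p\nabla\varphi\|_2$, in unweighted norms on $B_1$ and with $C$ independent of $r$. Since $\frac1a+\frac pj=\frac12$, the inequalities of Sobolev and H\"older on $B_1$ give
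\[
\|\psi\|_a\le C\|g^p\nabla\varphi\|_2= Cj\,\|\psi^{1-1/j}g^{p/j}\|_2\le C\|\psi\|_a^{1-1/j}\|g\|_1^{p/j}.
\]
Hence $\|\psi\|_a\le C\|g\|_1^p$, which implies \eqref{rh}.

\smallskip
{\it Step 2.} By \eqref{hardy}, $u=|x|^{\theta/2}v$ satisfies $-\Delta u\le C(u+u^p)$ in $B_1(y)$. Let $A(r)=(u)_r$. For $r\le\frac12$, the divergence theorem and \eqref{rh} give
\[
-A'(r)=\frac1{2r}\Big((r^2-|x-y|^2)(-\Delta u)\Big)_r\le Cr\big(1+A(2r)^{p-1}\big)A(2r).
\]
Let $M(\rho)=\max_{[\rho,1]}A$. Then $M(\frac12)\le2^NA(1)$, and for $\rho\le\frac12$,
\[
M(\rho)\le2^NA(1)+C\int_\rho^{1/2}r\big(1+A(2r)^{p-1}\big)M(r)\,dr .
\]
By Gronwall's inequality,
\begin{equation}\label{gron}
M(\rho)\le CA(1)\exp\Big(C\int_\rho^1rA(r)^{p-1}\,dr\Big)\qquad(0<\rho\le1).
\end{equation}
In particular, there is a constant $C_1\ge1$ such that $M(\rho)\le1$ implies $M(\rho)\le C_1A(1)$. As $A(1)\le CE$, we can choose $\epsilon_0$ so that $C_1A(1)<1$. Then the continuous function $M$ satisfies $M(1)<1$ and never takes the value $1$. Therefore $u(y)=\lim_{r\to0}A(r)\le C_1A(1)\le CE$.
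\end{proof}

\begin{lem}\label{small}
Let $\tilde p_c<p<p_c$, and let $v$ be a positive stable solution in $B_{3R_0}\setminus\{0\}$. Then $|x|^mv(x)\to0$ as $x\to0$.
\end{lem}

\begin{proof}
By \eqref{crit}, Proposition \ref{est} applies with $s=h/m$. Take $\eta=\zeta_{R_0}-\zeta_\rho$ with $\rho<R_0/2$. By \eqref{cut}, the right side of \eqref{nonlin} does not depend on $\rho$. Hence $\int_{B_{R_0}}|x|^\tau v^q\,d\mu<\infty$. Since $mq=N'+\tau$,
\[
\int_{1<|x|<3}|x|^\tau v_R^q\,d\mu=\int_{R<|x|<3R}|x|^\tau v^q\,d\mu\to0\quad\text{as }R\to0 .
\]
As $q>1$, Lemma \ref{eps} shows that $v_R\to0$ uniformly on $\{|y|=2\}$, which is the assertion.
\end{proof}

\begin{rem}
Although it is not needed below, \eqref{gron} also gives the estimate of \cite[Theorems 1.10 and 1.11]{DG}: if $p<p_c(N,0)$ (no restriction when $N=2$), a positive solution that is stable near $0$, or near $\infty$, satisfies $|x|^mv\le C$ there. Indeed, \eqref{crit} with $\theta=l=0$ provides an admissible $s\ge1$ with $k>N/2$; for $N=2$ take $s=1$. By \eqref{nonlin}, the functions $v_R$ are bounded in $L^q(\{1<|x|<3\})$ for small $R$, or for large $R$. Their averages thus satisfy $A(r)^{p-1}\le Cr^{-N/k}$, and the right side of \eqref{gron} is bounded uniformly in $\rho$, $y$ and $R$. This argument stays away from the origin and does not use \eqref{standing}.
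\end{rem}

\section{Exact asymptotic behavior}

If $\frac{N'+\tau}{N'-2}<p\le\tilde p_c$ or $p\ge p_c$, then $m<2h$, and $pC_0^{p-1}\le h^2$ by \eqref{crit} and \eqref{factor}. So $V_\infty$ is stable by Proposition \ref{cyl}(i). This proves the second parts of Theorems \ref{zero} and \ref{infty}. From now on $\tilde p_c<p<p_c$, that is, $|m-h|<\beta h$. In particular $0<m<2h$.

\subsection{Proof of Theorem \ref{zero}}
The solution $v$ is stable in a punctured ball, so Lemma \ref{small} applies.

\smallskip
{\it Step 1. $v$ is bounded near $0$.} For $0<\epsilon\le\delta$ and $0<|x|\le1$, let
\[
b=\delta\,(2-|x|^{2+\tau})+\epsilon|x|^{-m}.
\]
Then
\begin{align*}
-Lb&=\delta(2+\tau)(N'+\tau)|x|^\tau+\epsilon\, m(2h-m)|x|^{-m-2},\\
|x|^\tau b^p&\le(4\delta)^p|x|^\tau+(2\epsilon)^p|x|^{-m-2}.
\end{align*}
Since $p>1$, we can fix $\delta$ so small that $-Lb\ge|x|^\tau b^p$ for all $\epsilon\le\delta$.

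After replacing $v$ by $v_R$ with $R$ small, we may assume that $v$ is stable in $B_2\setminus\{0\}$ and, by Lemma \ref{small}, that $v<\delta$ on $\{|x|=1\}$. The same lemma gives $v<b$ near $0$. So $\psi=(v-b)^+$ is a test function in $B_1\setminus\{0\}$. If $\psi\not\equiv0$, then testing $-L(v-b)\le|x|^\tau(v^p-b^p)$ with $\psi$ and using strict convexity gives
\[
\|\nabla\psi\|^2\le\int|x|^\tau(v^p-b^p)\psi\,d\mu<p\int|x|^\tau v^{p-1}\psi^2\,d\mu ,
\]
contrary to stability. Hence $v\le b$, and letting $\epsilon\to0$ gives $v\le2\delta$ in $B_1\setminus\{0\}$.

\smallskip
{\it Step 2. $v$ has a positive limit at $0$.} Let $\lambda(r)=\min_{|x|=r}v$ for $r\le1$. For $\epsilon>0$, the function $v+\epsilon|x|^{-2h}$ is $L$-superharmonic and tends to $\infty$ at $0$. Applying the minimum principle and letting $\epsilon\to0$, we get $v\ge\lambda(r)$ in $B_r\setminus\{0\}$. So $\lambda$ is nonincreasing and has a limit $\gamma\in(0,2\delta]$ as $r\to0$.

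The functions $g_r(x)=v(rx)$ are bounded by $2\delta$ on $B_{1/r}\setminus\{0\}$, and
\[
Lg_r=-r^{2+\tau}|x|^\tau g_r^p\to0\quad\text{locally uniformly in }\R^N\setminus\{0\}\text{ as }r\to0 .
\]
By interior gradient estimates they are bounded in $C^1_{loc}(\R^N\setminus\{0\})$. In particular, $|x||\nabla v|$ is bounded near $0$. Every sequence $r_i\to0$ has a subsequence along which $g_{r_i}$ converges locally uniformly. The limit $g$ satisfies $Lg=0$ in $\R^N\setminus\{0\}$, and its minimum on each sphere about $0$ equals $\gamma$. By the strong maximum principle, $g\equiv\gamma$. Hence $v(x)\to\gamma$ as $x\to0$, and Lemma \ref{origin} shows that $v$ is a solution across the origin. \qed

\subsection{Proof of Theorem \ref{infty}}
The solution $v$ is stable outside a ball. By Proposition \ref{cyl}(ii), $\hat v$ is a positive stable solution in a punctured ball, with $m$ replaced by $2h-m$. This number is positive, so \eqref{standing} still holds, and the condition $|m-h|<\beta h$ is unchanged. By Theorem \ref{zero}, $\hat v$ has a limit $\gamma\in(0,\infty)$ at $0$. Equivalently, $|x|^{N'-2}v(x)\to\gamma$ as $|x|\to\infty$. \qed

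\end{document}
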